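\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\renewcommand\S{\mathcal S}
\newcommand\Hm{\mathcal H^{d-1}}
\newcommand\Lm{\mathcal L^d}
\newcommand\M{\mathrm M}
\newcommand\per[1]{\Hm\Bigl(\partial_*\bigcup#1\Bigr)}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\var{var}

\title{A short proof of the Vitali-type lemma for the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weigt showed that every set of balls in $\R^d$ with bounded diameters has a disjoint subset whose union has, up to a dimensional factor, at least the perimeter of the union of all the balls.
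We give a short proof, with the constant $18^d$.

The idea is to select balls that cover the concentric half balls, and not just the centers.
For finitely many balls, the boundary of the union is then a $2$-Lipschitz image of a part of the selected spheres.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 28A75, 42B25.\\
\textit{Key words and phrases.} Covering lemma, union of balls, perimeter, nearest point projection.}
\endgroup

\section{Introduction and main results}

From any set of balls in $\R^d$ with bounded diameters, the Vitali covering lemma extracts disjoint balls that account for a fixed fraction of the volume of the union.
Weigt discovered that the same can be done for the perimeter.
We reprove his theorem in the following form.

\begin{theorem}[{\cite[Theorem~1.2]{W25}}, with an explicit constant]
\label{thm_main}
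Let $\B$ be a set of balls in $\R^d$ with $\sup_{B\in\B}\diam(B)<\infty$.
Then some subset $\S\subset\B$ of balls with pairwise disjoint closures satisfies
\begin{equation}
\label{eq_main}
\per\B\leq18^d\,\per\S.
\end{equation}
\end{theorem}

Throughout, $d\geq1$, and $\Lm$ and $\Hm$ are Lebesgue and Hausdorff measure.
We write $\partial E$ for the topological boundary of a set $E$.
The measure theoretic boundary $\partial_*E\subset\partial E$ consists of the points at which neither $E$ nor its complement has density zero, and $\Hm(\partial_*E)$ is the perimeter of $E$.
Balls have positive radius and may be open or closed.
The open ball with center $x$ and radius $r$ is $B(x,r)$, and $\frac12B(x,r)=B(x,r/2)$.
We call a set of balls \emph{separated} if their closures are pairwise disjoint.

The only earlier proof known to us is the original one.
There, a refined Besicovitch covering theorem yields boundedly many disjoint families that cover the centers of the balls, and $\S$ is the family with the largest sum of perimeters.
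The hard part is to bound the perimeter of $\bigcup\B$ by the perimeters of the selected balls.
For this Weigt invokes \cite[Proposition~4.3]{W22}, the central estimate of an earlier paper.
It rests on relative isoperimetric inequalities in John domains, further covering arguments, and a description of unions of large balls by Lipschitz graphs.

We keep Weigt's plan, but ask the selected balls to cover a little more.

\begin{lemma}[Selection]
\label{lem_select}
Let $\B$ be a finite set of open balls.
Then there are separated sets $\S_1,\ldots,\S_{9^d}\subset\B$ such that for every $B\in\B$ the half ball $\frac12B$ lies in a ball of $\S_1\cup\ldots\cup\S_{9^d}$.
\end{lemma}

In return, the hard part reduces to the next statement, which is proved by expanding a square.

\begin{lemma}[Comparison]
\label{lem_compare}
Let $\B$ be a finite set of open balls and let $E\subset\bigcup\B$ contain $\frac12B$ for every $B\in\B$.
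Then
\[
\Hm\Bigl(\partial\bigcup\B\Bigr)\leq2^{d-1}\Hm(\partial E).
\]
\end{lemma}

For finite $\B$ the two lemmas give Theorem~\ref{thm_main} at once, with $E$ the union of the selected balls.
For general $\B$ we define
\[
\sigma(\S)=\sum_{S\in\S}\Hm(\partial S),
\qquad
m(\B)=\sup\{\sigma(\S):\S\subset\B\text{ finite and separated}\},
\]
and pass to the limit.

\begin{corollary}
\label{cor_sup}
Every set $\B$ of balls satisfies
\[
\per\B\leq2^{d-1}9^d\,m(\B).
\]
\end{corollary}

This yields the theorem when $\bigcup\B$ has finite perimeter, and a short iteration settles the remaining case.
The whole proof is in Section~\ref{sec_proofs}, which is independent of Sections~\ref{sec_variants} and~\ref{sec_maximal}.
It needs no isoperimetric inequality, no angle estimate and no transfinite induction, and it does not quote the Besicovitch covering theorem.
Beyond basic measure theory, its only input is the lower semicontinuity of the perimeter, which the original proof uses as well.

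Both lemmas have classical roots.
Lemma~\ref{lem_select} is a variant of the Besicovitch covering theorem.
The greedy selection and coloring are the usual ones, and the reduction to a packing of points in a ball follows Sullivan \cite{S} and F\"uredi and Loeb \cite{FL}.
The computation behind Lemma~\ref{lem_compare} is Federer's proof that nearest point projections are Lipschitz \cite[Theorem~4.8(7),(8)]{F}.
A related monotonicity argument bounds the volume of a union of dilated balls in \cite[Lemma~3.1]{M}.
For balls of equal radius, Chazal, Cohen-Steiner and M\'erigot \cite{CCM} bound the boundary of the union by covering it with Lipschitz images of spheres.
Our contribution is the observation that covering the half balls makes Federer's computation applicable to all radii at once, so that it can replace \cite[Proposition~4.3]{W22}.

\section{Further variants}
\label{sec_variants}

\subsection{Unbounded diameters}

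If $\bigcup\B$ has finite perimeter, then our proof produces a finite set $\S$ and does not use the bound on the diameters.
In general the bound is needed.
For $d\geq2$ and a unit vector $e$, the balls $B(ne,n)$, $n\geq1$, fill a half space, which has infinite perimeter, and no two of them are disjoint.

\subsection{Sum of perimeters vs perimeter of the union}

The argument in \cite{W25} is written out as far as a bound by $\sigma(\S)$.
For infinitely many disjoint balls this sum can be infinite although the union has finite perimeter, as the intervals $(\frac1{n+1},\frac1n)$ show.
The iteration in Section~\ref{sec_end} makes sure that \eqref{eq_main} holds with the perimeter of $\bigcup\S$ on the right hand side, as stated.

\section{Regularity of the uncentered maximal function}
\label{sec_maximal}

Theorem~\ref{thm_main} grew out of the question whether the variation of a maximal function is controlled by the variation of the function; see \cite{CW} for a recent account.
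For a measurable set $E\subset\R^d$ let $\M1_E(x)$ be the supremum of $\Lm(E\cap B)/\Lm(B)$ over all open balls $B\ni x$.
The original purpose of \cite[Proposition~4.3]{W22} was to prove the following result, along with a version on domains that we do not consider.

\begin{theorem}[Weigt \cite{W22}]
Let $d\geq2$ and let $E\subset\R^d$ have finite perimeter.
Then $\var(\M1_E)\leq C_d\Hm(\partial_*E)$, where $C_d$ depends only on $d$.
\end{theorem}

Since Corollary~\ref{cor_sup} does not depend on that proposition, it gives an independent proof.
We use the coarea formula and the relative isoperimetric inequality as in \cite[Section~3]{W25}.

\begin{proof}
For $0<\lambda<1$ let $\B_\lambda$ be the set of open balls $B$ with $\Lm(E\cap B)=\lambda\Lm(B)$.
If $\{\M1_E>\lambda\}=\R^d$, then this set has no boundary.
Otherwise, by continuity, each open ball $B$ with $\Lm(E\cap B)>\lambda\Lm(B)$ has a concentric enlargement in $\B_\lambda$, so that
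\[
\{\M1_E>\lambda\}\subset\bigcup\B_\lambda\subset\{\M1_E\geq\lambda\}.
\]
Apart from countably many $\lambda$, these three sets agree up to null sets.
The relative isoperimetric inequality \cite[Theorem~5.11]{EG} states that
\[
\min\{\Lm(B\cap E),\Lm(B\setminus E)\}^{\frac{d-1}d}\leq C_d'\,\Hm(B\cap\partial_*E).
\]
Summing it over separated balls in $\B_\lambda$ gives
\[
m(\B_\lambda)\leq C_d''\min\{\lambda,1-\lambda\}^{-\frac{d-1}d}\Hm(\partial_*E).
\]
The right hand side is integrable over $(0,1)$.
We conclude by Corollary~\ref{cor_sup} and the coarea formula $\var(\M1_E)=\int_0^1\Hm(\partial_*\{\M1_E>\lambda\})\,\mathrm d\lambda$, see \cite[Theorem~5.9]{EG}.
\end{proof}

\section{Proofs of the main results}
\label{sec_proofs}

\subsection{Proof of Lemma~\ref{lem_select}}

\begin{proof}
Go through $\B$ in order of nonincreasing radius, and keep a ball $B$ unless $\frac12B$ lies in a ball kept earlier.
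Then every half ball lies in a kept ball.
The kept balls $B_i=B(x_i,r_i)$, numbered in this order, satisfy
\[
r_i\geq r_j
\quad\text{and}\quad
|x_i-x_j|>r_i-\frac{r_j}2
\qquad\text{for }i<j.
\]
Fix $k$ and let $I$ be the set of $i\leq k$ with $\overline{B_i}\cap\overline{B_k}\neq\emptyset$.
For $i\in I$ put $v_i=(x_i-x_k)/(r_i+r_k)$, so that $|v_i|\leq1$.
For $i<j$ in $I$ we have $r_i\geq r_j\geq r_k$ and thus
\[
r_i-\frac{r_j}2
<|x_i-x_j|
=\bigl|(r_i-r_j)v_i+(r_j+r_k)(v_i-v_j)\bigr|
\leq r_i-r_j+2r_j|v_i-v_j|.
\]
Hence $|v_i-v_j|>\frac14$.
The balls $B(v_i,\frac18)$, $i\in I$, are therefore disjoint subsets of $B(0,\frac98)$, and comparing volumes gives $\#I\leq9^d$.

Since $k\in I$, the ball $\overline{B_k}$ meets fewer than $9^d$ of the balls $\overline{B_1},\ldots,\overline{B_{k-1}}$.
So we can assign $B_1,B_2,\ldots$ one after another to $9^d$ sets in such a way that each set stays separated.
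\end{proof}

\subsection{Proof of Lemma~\ref{lem_compare}}

\begin{proof}
Let $U=\bigcup\B$.
As $\B$ is finite and $U$ is open, for each $p\in\partial U$ we can choose a ball $B(x,r)\in\B$ with $|p-x|=r$.
The segment from $p$ to $x$ starts outside $E$, because $p\notin U$, and beyond its midpoint it lies in $E$.
So we can choose a point
\[
p'=p+t(x-p)\in\partial E
\qquad\text{with }0\leq t\leq\tfrac12.
\]
Any $q\in\partial U$ lies outside $B(x,r)$, which means
\[
0\leq|q-x|^2-|p-x|^2=|q-p|^2-2(x-p)\cdot(q-p).
\]
Multiplying by $t/2$ gives the first of the inequalities
\[
(p'-p)\cdot(q-p)\leq\tfrac14|q-p|^2,
\qquad
(q'-q)\cdot(p-q)\leq\tfrac14|q-p|^2,
\]
and the second follows by exchanging the roles of $p$ and $q$.
Their sum rearranges to
\[
\tfrac12|q-p|^2\leq(q'-p')\cdot(q-p),
\]
so $|q-p|\leq2|q'-p'|$.
Thus $p'\mapsto p$ is a well defined $2$-Lipschitz map from a subset of $\partial E$ onto $\partial U$.
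Such a map increases the outer measure $\Hm$ by at most the factor $2^{d-1}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor_sup}}

As in \cite{W22,W25}, we approximate by finite unions and use the lower semicontinuity of the perimeter:
if $U_n,U\subset\R^d$ are measurable and $1_{U_n}\to1_U$ in $L^1_{\mathrm{loc}}(\R^d)$, then
\begin{equation}
\label{eq_lsc}
\Hm(\partial_*U)\leq\liminf_{n\to\infty}\Hm(\partial_*U_n).
\end{equation}
This is \cite[Theorem~5.2]{EG}, combined with the identity $\var(1_U)=\Hm(\partial_*U)\in[0,\infty]$ of De Giorgi and Federer \cite[Sections~5.7, 5.8 and~5.11]{EG}.

\begin{proof}
Let $U$ be the union of the interiors of the balls in $\B$.
No point of $\bigcup\B$ is a density point of $\R^d\setminus U$, so $\bigcup\B\setminus U$ is a null set by the Lebesgue density theorem.
We may therefore assume that the balls are open.
By the Lindel\"of property, $U$ is then the union of an increasing sequence of sets $U_n=\bigcup\B_n$ with $\B_n\subset\B$ finite.

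Apply Lemma~\ref{lem_select} to $\B_n$ and let $E$ be the union of the selected balls.
Then $\partial E$ lies in the union of their boundaries, and Lemma~\ref{lem_compare} gives
\[
\Hm(\partial_*U_n)
\leq\Hm(\partial U_n)
\leq2^{d-1}\sum_{k=1}^{9^d}\sigma(\S_k)
\leq2^{d-1}9^d\,m(\B).
\]
Now use \eqref{eq_lsc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
\label{sec_end}

\begin{proof}
Let $P=\Hm(\partial_*\bigcup\B)$.
It suffices to find a set $\S\subset\B$ with $\sigma(\S)\geq18^{-d}P$ in which each ball has positive distance from the union of the others.
Indeed, the spheres $\partial S$, $S\in\S$, are then disjoint subsets of $\partial_*\bigcup\S$, and \eqref{eq_main} follows.

Corollary~\ref{cor_sup} says that $m(\B)\geq2\cdot18^{-d}P$.
If $P<\infty$, then the definition of $m$ provides a finite set $\S$ as required.

If $P=\infty$, then $m(\B)=\infty$.
We claim that every $\A\subset\B$ with $m(\A)=\infty$ has a finite separated subset $\F$ and a subset $\A'$ with
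\[
\sigma(\F)\geq1,
\qquad
m(\A')=\infty,
\qquad
\dist\Bigl(\bigcup\F,\bigcup\A'\Bigr)>0.
\]
Granting this, apply the claim to $\B$, then to the resulting $\A'$, and so on, and let $\S$ be the union of all the sets $\F$ obtained.
Then $\sigma(\S)=\infty$.
Each stage contributes finitely many separated balls, at positive distance from the union of all later ones, so $\S$ is as required.

To prove the claim, take a finite separated subset of $\A$ with $\sigma$ so large that it splits into two parts $\F_1,\F_2$ with $\sigma(\F_i)\geq1$.
This is possible because the diameters are bounded.
Let $3\delta=\dist(\bigcup\F_1,\bigcup\F_2)>0$, and put
\[
\A_i=\Bigl\{B\in\A:\dist\Bigl(B,\bigcup\F_i\Bigr)\geq\delta\Bigr\}\quad(i=1,2),
\qquad
\A_0=\A\setminus(\A_1\cup\A_2).
\]
The balls in $\A_0$ come within $\delta$ of both $\bigcup\F_1$ and $\bigcup\F_2$.
So they have diameter at least $\delta$ and, as the diameters are bounded, they all lie in one bounded set.
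Only boundedly many of them can be pairwise disjoint, whence $m(\A_0)<\infty$.
Since $m(\A)\leq m(\A_0)+m(\A_1)+m(\A_2)$, we have $m(\A_i)=\infty$ for some $i\in\{1,2\}$.
Take $\F=\F_i$ and $\A'=\A_i$.
\end{proof}

\end{document}
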